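\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\vis}{Vis}
\DeclareMathOperator{\colvis}{ColVis}
\DeclareMathOperator{\vorvis}{VorVis}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Voronoi Visibility Maps on Polyhedral Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ viewpoints stand on vertices of a 2.5D terrain with $n$ vertices. The Voronoi visibility map assigns each point of the terrain to the closest viewpoint that sees it. Hurtado et al.\ showed that its maximum complexity is $\Omega(m^2n^2)$ and $O(m^3n^2)$, and asked for the gap to be closed. We prove that neither bound is tight. The maximum complexity is $\Theta(m^2n^2\alpha(m))$ for all $2\le m\le n$, where $\alpha$ is the inverse Ackermann function. We also give deterministic algorithms that construct this map in $O(m^2n^2\alpha(m))$ time, and the visibility map and the colored visibility map in $O(m^2n^2)$ time. All three running times are optimal in the worst case.
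\end{abstract}

\section{Introduction}

When several observers are stationed on a terrain, one often needs to know which of them is best placed to see a given location. A receiver, for example, should connect to the nearest antenna to which it has a line of sight. The resulting partition of the terrain combines a Voronoi diagram with the \emph{viewsheds} of the observers, that is, the parts of the terrain that they see. In this paper we determine how large this partition can be.

The case of one viewpoint is well understood. On a 2.5D terrain with $n$ vertices a viewshed can have quadratic size, and it can be computed in $O(n^2)$ time~\cite{mckenna} or in an output-sensitive way~\cite{kos}. De Berg~\cite{deberg} proved that the view of a terrain still has size $O(n^2)$ when the shadows cast by a point light source are added to it.

The systematic study of $m$ viewpoints was begun by Hurtado, L\"offler, Matos, Sacrist\'an, Saumell, Silveira, and Staals~\cite{hurtado}, who introduced the three maps defined below. For 2.5D terrains they proved that the visibility map and the colored visibility map have maximum complexity $\Theta(m^2n^2)$. For the Voronoi visibility map they obtained the bounds $\Omega(m^2n^2)$ and $O(m^3n^2)$, and left the exact order open. Keikha and Saumell~\cite{ks} later gave a faster algorithm for 1.5D terrains, and showed that there the Voronoi visibility map is at most a constant factor larger than the colored one. We know of no improvement of the 2.5D bounds.

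Our approach draws on the theory of lower envelopes. The lower envelope of $k$ segments in the plane has $O(k\alpha(k))$ edges~\cite{hs}, and there are segments for which it has $\Omega(k\alpha(k))$ edges~\cite{ws}. For $k$ triangles in space the tight bound is $\Theta(k^2\alpha(k))$, by Pach and Sharir~\cite{ps}, and Edelsbrunner, Guibas, and Sharir~\cite{egs} gave an algorithm with matching running time. Applied directly to $m$ viewsheds of size $n^2$, these results give only $O(m^2n^4\alpha(mn))$. We do, however, borrow two ideas from that work: the divide-and-conquer scheme, and crossing a complex planar envelope with many thin strips. Our strips come from a wall with narrow windows, as in the lower bound of~\cite{hurtado}.

\paragraph{Problem Statement.}
A terrain $\T$ is the graph of a continuous function over a convex polygon, linear on each triangle of a triangulation with $n$ vertices. We write $\underline{p}$ for the vertical projection of a point $p$, and we identify subdivisions of $\T$ with their projections. A viewpoint $p$ \emph{sees} a point of $\T$ if the segment between them has no point strictly below $\T$. The set of points seen by $p$ is denoted by $\V(p)$.

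Let $P$ be a set of $m$ viewpoints. The \emph{owner} of a point of $\T$ is the viewpoint at the least Euclidean distance among those that see it. Ties are broken by a fixed order on $P$, and a point seen by no viewpoint has owner $\bot$.

\begin{definition}[\cite{hurtado}]
The following maps partition $\T$ into maximal connected regions. In the \emph{visibility map} $\vis(\T,P)$, each region lies inside or outside the union of the viewsheds. In the \emph{colored visibility map} $\colvis(\T,P)$, all points of a region are seen by the same viewpoints. In the \emph{Voronoi visibility map} $\vorvis(\T,P)$, all points of a region have the same owner.
\end{definition}

The \emph{complexity}, or \emph{size}, of a map is its number of vertices, edges, and regions, including those of $\T$. Maxima are taken over inputs with at most $n$ vertices and at most $m$ viewpoints. In the model of~\cite{hurtado} the viewpoints are vertices of $\T$, so that $m\le n$. Unless stated otherwise, we allow any number of viewpoints, anywhere on or above $\T$, and we do not assume general position.

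\paragraph{Results.}
Table~\ref{tbl} compares our bounds with the previous ones. The main result, Theorem~\ref{thm:main}, is that the maximum complexity of $\vorvis(\T,P)$ is $\Theta(m^2n^2\alpha(m))$ throughout the model of~\cite{hurtado}. Thus, unlike in 1.5D, it exceeds that of the colored visibility map by an unbounded factor. The upper bound also holds for $m>n$, where we prove a lower bound of $\Omega(m^2n^2\alpha(n))$.

In Section~\ref{sec:alg} we construct all three maps in worst-case optimal time. In Section~\ref{sec:limited} we show that the tight bound persists when each viewpoint has its own range of sight.

\begin{table}[t]
\centering\small
\begin{tabular}{llcc}
\toprule
Structure & Source & Max.\ size & Worst-case time\\
\midrule
$\vis$, $\colvis$ & \cite{hurtado} & $\Theta(m^2n^2)$ & $O(m^3n^2+mn^2\log n)$\\
 & this paper & & $O(m^2n^2)$\\
\midrule
$\vorvis$ & \cite{hurtado} & $\Omega(m^2n^2)$, $O(m^3n^2)$ & $O(m^3n^2\log m+mn^2\log n)$\\
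 & this paper & $\Theta(m^2n^2\alpha(m))$ & $O(m^2n^2\alpha(m))$\\
\bottomrule
\end{tabular}
\caption{Bounds for 2.5D terrains with $2\le m\le n$. The running times in~\cite{hurtado} depend on the size of $\colvis(\T,P)$, and are shown here at its maximum.}
\label{tbl}
\end{table}

\section{Complexity of the Voronoi Visibility Map}

\subsection{Lower Bound}

\begin{proposition}\label{prop:lower}
For every $m\ge2$ and all sufficiently large $n$, there is a terrain with at most $n$ vertices, and at most $m$ viewpoints on its surface, whose Voronoi visibility map has $\Omega(m^2n^2\alpha(\min\{m,n\}))$ regions. If $m\le n$, the viewpoints can be placed on vertices.
\end{proposition}

The terrain contains $\Theta(n)$ parallel ramps. A group of \emph{far} viewpoints reproduces a lower envelope of segments on every ramp, which gives $\Omega(m\alpha(m))$ horizontal bands per ramp when $m\le n$. A group of \emph{near} viewpoints then cuts every band with $\Theta(mn)$ thin strips. The difficulty is that each far viewpoint must see a prescribed interval on every ramp, while only $O(n)$ obstacles are available in total. We control one end of these intervals by a private obstacle next to the viewpoint, and the other end by a row of posts shared by all far viewpoints.

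Fix integers $\nu\ge2$, $1\le\mu\le\nu$, and $\rho\ge1$, and put $M=\mu\rho$. We will use $O(\nu)$ vertices and $2M$ viewpoints. For the case $m\le n$ it is enough to read the construction with $\rho=1$, and hence $\tau=0$.

\paragraph{The segments.}
Take $\mu$ segments whose lower envelope has $\Omega(\mu\alpha(\mu))$ edges~\cite{ws}. For $1\le i\le\mu$, write the $i$th one as the graph of $c_i-d_it$ over $[a_i,b_i]$. After translating and scaling the $t$-axis we have $0<a_i<b_i<1/\rho$. After adding a common linear function we have $d_i\ge1$.

For $\tau\in\{0,1/\rho,\dots,(\rho-1)/\rho\}$, let $s_{i,\tau}$ be the graph of
\[
\ell_{i,\tau}(t)=c_i-d_i(t-\tau)\qquad\text{over }[a_i+\tau,\,b_i+\tau].
\]
These $M$ segments form $\rho$ disjoint copies of the original configuration. We can therefore choose $0<t_1<\dots<t_N<1$, with $N=\Omega(M\alpha(\mu))$, and $\gamma>0$ such that:
\begin{itemize}
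\item no $t_r$ is the abscissa of an endpoint;
\item over each $t_r$, one segment is lower than all other segments there by at least $\gamma$;
\item the lowest segments over $t_r$ and $t_{r+1}$ are different.
\end{itemize}
Put $t_0=0$ and $t_{N+1}=1$. No segment lies over these two values.

\paragraph{The ground and the screens.}
The \emph{ground} is the surface whose height at $(x,y)$ is the distance from $y$ to the nearest even integer if $0\le y\le2\nu$, and is $0$ otherwise. For $0\le j<\nu$, the $j$th \emph{ramp} consists of the ground points
\[
X_j(x,t)=(x,\,2j+t,\,t),\qquad |x|\le1,\quad 0\le t\le1 .
\]
A \emph{sightline} is a segment from a viewpoint to a point of a ramp. If the viewpoint is higher than that point by more than the difference of their $y$-coordinates, then the sightline is strictly above the ground, except at its lower end.

A \emph{screen} is the vertical trapezoid between a segment, its \emph{top edge}, and the plane $z=0$. We will give the screens a small thickness at the end. Each viewpoint lies on the top edge of a screen, called its \emph{perch}.

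A sightline is \emph{blocked} if it crosses the relative interior of a screen transversally. It is \emph{free} if it leaves its own perch transversally, meets no other screen, and is strictly above the ground except at its lower end.

\paragraph{The far viewpoints.}
Fix $K>\max\{4\nu+2,\,8\nu^2/\gamma\}$, and let $L$ be a large number. Constants in $O(\cdot)$ terms involving $L$ may depend on everything chosen so far. The segment $s_{i,\tau}$ is represented by the viewpoint
\[
p_{i,\tau}=\Bigl(L+\frac{\xi_{i,\tau}}{L},\ \ -2i-\tau-b_i,\ \ Kd_i-\frac{\tau}{L}\Bigr),
\qquad \xi_{i,\tau}=K(c_i+d_i\tau)-\frac{K^2d_i^2}{2}.
\]
We erect three kinds of screens.
\begin{itemize}
\item For each $i$, a \emph{perch} whose top edge is traced by the formula for $p_{i,\tau}$ as $\tau$ ranges over the real interval $[0,1-b_i]$. The formula is affine in $\tau$, so this is a segment. It contains all $\rho$ viewpoints with index $i$, and it lies in the slab $-2i-1\le y\le-2i$.
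\item For each $i$, a \emph{shutter} in the plane $x=L-1$, over $-2i-1\le y\le-2i$, of height $Kd_i+(a_i-Kd_i)/L$.
\item For each integer $l$ with $-\mu\le l<\nu$, a \emph{post} in the plane $x=L/2$, over $l\le y\le l+1/2$, of height $K\max_id_i$.
\end{itemize}
All screens added later will lie in the set $B=\{|x|\le1,\ y\le-2\}$.

\begin{lemma}\label{lem:far}
For sufficiently large $L$ there is an $x_0\in(0,1)$ such that the following holds for all $j$, all $0\le r\le N+1$, and all $|x|\le x_0$. The sightline from $p_{i,\tau}$ to $X_j(x,t_r)$ is free if $a_i+\tau<t_r<b_i+\tau$, and is blocked otherwise. If $1\le r\le N$, the unique closest far viewpoint with a free sightline is the one whose segment is lowest over $t_r$.
\end{lemma}

\begin{proof}
Let $t=t_r$, and first take $x=0$. The $y$-coordinates of $p_{i,\tau}$ and $X_j(0,t)$ differ by
\[
\Delta=2j+t+2i+\tau+b_i\le4\nu ,
\]
and their heights differ by at least $K-2>4\nu$. So the sightline stays above the ground.

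For large $L$ the sightline avoids $B$, since $y\ge-O(1/L)$ on its part with $|x|\le1$. On its part with $x\ge L-1$, the $y$-coordinate is $-2i-\tau-b_i+O(1/L)$, which lies strictly between $-2i-1$ and $-2i$. Hence it misses all perches and shutters with index other than $i$. It leaves perch $i$ transversally, because as $L$ grows the perch becomes parallel to the $y$-axis and the sightline to the $x$-axis.

Starting from the viewpoint, the sightline reaches $x=L-1$ after a fraction $1/L+O(1/L^2)$ of its length. Its height there is
\[
Kd_i+\frac{t-\tau-Kd_i}{L}+O(1/L^2).
\]
This exceeds the height of shutter $i$ by $(t-\tau-a_i)/L+O(1/L^2)$. So for large $L$ the sightline passes over the shutter if $t>a_i+\tau$, and is blocked by it if $t<a_i+\tau$.

The sightline crosses the plane $x=L/2$ below the tops of the posts, at
\[
y=j-i+\frac{t-\tau-b_i}{2}+O(1/L^2).
\]
We have $|t-\tau-b_i|<1$. So for large $L$ it passes through the gap $(j-i-\frac12,\,j-i)$ if $t<b_i+\tau$, and is blocked by post $j-i$ if $t>b_i+\tau$. This proves the first claim for $x=0$.

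Expanding the squared distance gives
\[
|p_{i,\tau}-X_j(0,t)|^2=L^2+t^2+2K\ell_{i,\tau}(t)+\Delta^2+O(1/L).
\]
Since $0\le\Delta^2\le16\nu^2<2K\gamma$, the second claim follows for $x=0$ and large $L$.

We have checked finitely many conditions, and each of them is open in $x$. They therefore hold for all sufficiently small $|x|$.
\end{proof}

\paragraph{The near viewpoints.}
Let $H=2\nu+4$ and $\eps=x_0/(2(\nu+1)^2)$. For $0\le h<M$, place a viewpoint at
\[
q_h=(-\eps h/M,\ -3,\ H).
\]
These viewpoints share a perch of height $H$ in the plane $y=-3$, over $|x|\le1$. In the plane $y=-2$ we erect a \emph{comb} of $\nu+1$ screens of height $H$. It covers $|x|\le1$ except for the \emph{slits} $|x-\eps l|<\eps/(4M)$, for $1\le l\le\nu$. We may assume that $L$ was chosen so large that every ramp point is closer to all near viewpoints than to any far viewpoint.

On each ramp, define $\nu M$ \emph{lit segments} by the equations
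\[
x=\lambda_{l,h}(y):=\eps\bigl((y+3)\,l+(y+2)\,h/M\bigr),\qquad 1\le l\le\nu,\quad 0\le h<M .
\]
They run from the bottom of the ramp to its top, within $0<x<x_0$. When the pairs $(l,h)$ are ordered lexicographically, consecutive values $\lambda_{l,h}(y)$ increase by at least $\eps(y+2)/M$. In particular, the lit segments are disjoint.

\begin{lemma}\label{lem:near}
Every point of a lit segment has a free sightline to a near viewpoint. If a ramp point is halfway, in the $x$-direction, between two consecutive lit segments, then its sightlines to all near viewpoints are blocked.
\end{lemma}

\begin{proof}
Consider the sightline from $q_h$ to a ramp point $(x,y,z)$. Its height changes by at least $2\nu+3$, and its $y$-coordinate by at most $2\nu+2$, so it stays above the ground. It leaves its perch transversally, and the only other screens that it can meet are those of the comb. It crosses the plane $y=-2$ below height $H$, at an abscissa $x'$ with
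\[
x'-\eps l=\frac{x-\lambda_{l,h}(y)}{y+3}\qquad\text{for every } l.
\]
If $x=\lambda_{l,h}(y)$, the sightline goes through the middle of slit $l$. At a halfway point we have, for all $l$ and $h$,
\[
|x'-\eps l|\ge\frac{\eps(y+2)}{2M(y+3)}\ge\frac{\eps}{3M}>\frac{\eps}{4M},
\]
so the sightline is blocked.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We first turn the scene into a terrain. The projections of the screens are pairwise disjoint segments. Enlarge each of them by $\delta$ on all sides to a rectangle in the plane $z=0$, and replace the screen by the convex hull of this rectangle and the top edge. Call this solid a \emph{tent}. For small $\delta$ the tents are disjoint from each other and from the ramps, and each viewpoint lies on the ridge of its tent.

Let $\T$ be the upper boundary of the ground and the tents over a large rectangle. There are $O(\nu)$ tents. Each has constant size and meets at most two faces of the ground. Hence $\T$ can be triangulated with $O(\nu)$ vertices.

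A blocked sightline passes strictly below $\T$. The free sightlines of Lemmas~\ref{lem:far} and~\ref{lem:near} form a compact family. As $\delta\to0$, the tents converge to the screens and their sides become vertical. So for small $\delta$, none of these sightlines passes below $\T$.

We now count regions. Choose a ramp, two consecutive lit segments on it, and an index $1\le r\le N$. Let $w$ be the point with $t=t_r$ halfway between the two segments. By the two lemmas, $w$ is owned by the far viewpoint $p$ whose segment is lowest over $t_r$.

The point $w$ lies inside the quadrilateral bounded by the two lit segments and the lines $t=t_{r-1}$ and $t=t_{r+1}$. No boundary point of this quadrilateral is owned by $p$. Indeed, on the lit segments the owner is a near viewpoint. On the other two sides it is a near viewpoint, a far viewpoint different from $p$, or $\bot$. So the region containing $w$ lies in the interior of the quadrilateral, which contains no other point chosen in this way. The number of regions is therefore at least
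\[
\nu(\nu M-1)N=\Omega(\nu^2M^2\alpha(\mu)).
\]

Finally, take $\nu=\lfloor n/C\rfloor$ for a sufficiently large constant $C$, and $\mu=\min\{\nu,\lfloor m/2\rfloor\}$. If $m>n$, take $\rho=\lfloor m/(2\mu)\rfloor$. If $m\le n$, take $\rho=1$ and make the $2\mu\le2\nu$ viewpoints vertices of $\T$. In both cases $2M\le m$, $M=\Theta(m)$, and $\alpha(\mu)=\Theta(\alpha(\min\{m,n\}))$.
\end{proof}

The argument uses only strict conditions on compact sets. For $m\le n$ it therefore survives a small perturbation of the vertices, so the bound also holds in general position.

\subsection{Overlaying the Viewsheds}

We next define a subdivision with convex faces on which visibility is constant. It has the same worst-case size as the colored visibility map.

For a viewpoint $p$, draw the lines through $\underline p$ and each other projected vertex, and the two lines of slope $\pm1$ through $\underline p$. They cut the plane into $O(n)$ closed \emph{wedges}. A \emph{piece} of $p$ is a two-dimensional intersection of a wedge with a triangle of $\T$. There are $O(n^2)$ pieces, and each is a convex polygon with at most five sides.

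\begin{lemma}\label{lem:one}
For every piece $\sigma$ of $p$, the set $\V(p)\cap\sigma$ is a closed convex polygon, possibly empty or degenerate. If it is not contained in the boundary of $\sigma$, then it meets that boundary in at least two points. These polygons have $O(n^2)$ vertices in total.
\end{lemma}

\begin{proof}
Fix a wedge. Translate and rotate so that $p$ is the origin and the wedge lies in $x\ge|y|$. No vertex lies in the interior of the wedge, so every edge that meets the interior crosses from one bounding ray to the other. Let $e_1,\dots,e_k$ be these edges, ordered away from $p$. They bound the pieces $\sigma_0,\dots,\sigma_{k-1}$, where $\sigma_0$ contains $\underline p$ and $\sigma_i$ lies between $e_i$ and $e_{i+1}$. The piece $\sigma_0$ is entirely visible, so let $i\ge1$.

Use the image coordinates $u=y/x$ and $w=z/x$. The plane through $p$ and $e_j$ has an equation $w=g_j(u)$, with $g_j$ affine. Put $E_i=\max_{j\le i}g_j$. Along a segment from $p$ to a point of $\sigma_i$, the height above $\T$ is piecewise linear. It is nonnegative at both ends, and its slope changes only over $e_1,\dots,e_i$. Hence
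\begin{equation}\label{eq:visible}
\text{a point of $\sigma_i$ is visible if and only if } w\ge E_i(u).
\end{equation}
After multiplication by $x>0$, this is a system of linear inequalities in $x,y,z$. So $\V(p)\cap\sigma_i$ is a closed convex polygon. It has at most two vertices on each side of $\sigma_i$, so only its vertices in the interior of $\sigma_i$ remain to be counted.

Suppose that the plane of $\sigma_i$ contains $p$. Then $w=g_i(u)$ on $\sigma_i$, so the polygon is empty or is the part of $\sigma_i$ between two rays from $p$. It has no interior vertices, and the second claim is clear.

Otherwise the image coordinates are injective on $\sigma_i$, and at an interior point $w$ is strictly between $g_i(u)$ and $g_{i+1}(u)$. If this point is visible, then~\eqref{eq:visible} gives $E_i(u)\le w<g_{i+1}(u)$. So a portion of $e_{i+1}$ is visible, which proves the second claim. If the point is a vertex of the polygon, then $(u,w)$ is a breakpoint of $E_i$ that lies strictly below $E_{i+1}$, and thus below all later envelopes. Each breakpoint is therefore counted at most once.

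Passing from $E_i$ to $E_{i+1}$ creates at most two breakpoints. So there are $O(n)$ interior vertices per wedge, and $O(n^2)$ in total.
\end{proof}

Let $\D_p$ be the subdivision formed by the boundaries of the pieces $\sigma$ and of the polygons $\V(p)\cap\sigma$. By Lemma~\ref{lem:one}, it is a 2-connected plane graph of size $O(n^2)$. Visibility from $p$ is constant on each of its open edges and faces.

We write $\oplus$ for overlay. For the viewsheds alone, the next bound follows from de Berg's theorem~\cite{deberg}, as observed in~\cite{hurtado}. We need it with the auxiliary lines included.

\begin{lemma}\label{lem:pair}
For any two viewpoints $p$ and $q$, the overlay $\D_p\oplus\D_q$ has size $O(n^2)$.
\end{lemma}

\begin{proof}
The edges of $\T$ and the lines drawn for $p$ and $q$ form an arrangement of size $O(n^2)$. Each closed cell $\omega$ is the intersection of a piece of $p$ with a piece of $q$, so it is convex and has at most ten sides.

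The polygon $\V(p)\cap\omega$ is convex, so it has $O(1)$ vertices on the boundary of $\omega$. Its other vertices are vertices of $\D_p$ in the interior of $\omega$. The same holds for $q$. Summed over all cells, these polygons thus have $O(n^2)$ vertices. The only remaining vertices of the overlay are crossings between the boundaries of $\V(p)\cap\omega$ and $\V(q)\cap\omega$. Each side of the first polygon crosses the boundary of the second at most twice, and the lemma follows.
\end{proof}

Let $\D(P)$ be the overlay of the subdivisions $\D_p$ for all $p\in P$. Each of its vertices appears in the overlay of at most two of them, so $\D(P)$ has size $O(m^2n^2)$. It is 2-connected, since all the $\D_p$ are 2-connected and share the boundary of the domain. Its faces are therefore simple polygons.

A face can have a reflex angle only at a vertex of some $\D_p$, since at every other vertex an edge passes straight through. So there are only $O(mn^2)$ reflex angles. Triangulate each face, and then delete diagonals as long as all faces remain convex. At most two diagonals per reflex angle survive~\cite{hm}. We obtain a subdivision $\C(P)$ with convex faces, which consists of $\D(P)$ and $O(mn^2)$ \emph{diagonals}.

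\subsection{Upper Bound}

For a viewpoint $q$, let $f_q(X)=|X-q|^2-|X|^2$. This function is affine in $X\in\mathbb{R}^3$, and comparing distances to viewpoints amounts to comparing the functions $f_q$. As noted in~\cite{hurtado}, a Voronoi diagram restricted to a plane is thus a power diagram. Its cells are convex, and its size is linear in the number of sites~\cite{aurenhammer}.

Let $Q\subseteq P$. For an open face or edge $G$ of $\D(P)$ or $\C(P)$, let $Q_G$ be the set of viewpoints in $Q$ that see $G$. If $G$ is a face, these viewpoints lie on or above its plane, so this plane is not the bisector of two of them.

We first bound how often the closest viewpoint changes along the edges of $\C(P)$.

\begin{definition}
Let $e$ be an open edge of $\C(P)$. A point $X\in e$ is a \emph{$Q$-switch} if the following holds for $G=e$ or for a face $G$ incident to $e$. Two viewpoints of $Q_G$ attain the minimum distance from $X$ to $Q_G$, and their bisector does not contain $e$.
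\end{definition}

The faces must be considered separately from the edge, because a viewpoint may see $e$ and yet be hidden on one side of it. If an edge of the Voronoi diagram of $Q_G$ inside a face $G$ ends on an open edge of $G$, then it ends at a $Q$-switch.

\begin{lemma}\label{lem:env}
Let each of at most $m$ affine functions on a line be restricted to a union of disjoint open intervals, with $N$ intervals in total. Then their lower envelope has $O(N\alpha(m))$ breakpoints.
\end{lemma}

\begin{proof}
If $N\le m$, this is the bound of Hart and Sharir~\cite{hs}. Otherwise, sort the $2N$ endpoints with multiplicity, and cut the line at every $m$th one. This gives $O(N/m)$ open blocks. Each block meets at most $2m$ intervals: at most $m$ have an endpoint in it, and at most one per function covers it. So each block contains $O(m\alpha(m))$ breakpoints.
\end{proof}

\begin{lemma}\label{lem:switch}
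For every $Q\subseteq P$, the number of $Q$-switches is $O(m^2n^2\alpha(m))$.
\end{lemma}

\begin{proof}
A diagonal and its two incident faces are seen by the same viewpoints. The switches on it are breakpoints of the lower envelope of at most $m$ lines, so there are fewer than $m$. The diagonals thus contribute $O(m^2n^2)$ switches.

Every other edge of $\C(P)$ lies in an edge $s$ of $\D_r$, for some $r\in P$. Fix $r$ and $s$, and consider the switches caused by faces on the left of $s$. For $q\in Q$, restrict $f_q$ to those open edges of $\D_r\oplus\D_q$ that lie in $s$ and whose left face is seen by $q$. On an edge of $\C(P)$ in $s$ with left face $G$, the functions that are defined are exactly those of $Q_G$. So each switch under consideration is a breakpoint of the lower envelope of the restricted functions.

Let $N_s$ be the number of edges of $\D_r\oplus\D_q$ that lie in $s$, summed over $q\in Q$. By Lemma~\ref{lem:env} there are $O(N_s\alpha(m))$ such switches. The same argument applies to the faces on the right of $s$, and to the edges themselves.

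By Lemma~\ref{lem:pair}, the sum of $N_s$ over all edges $s$ of $\D_r$ is $O(mn^2)$. Summing over $r$ completes the proof.
\end{proof}

It remains to control the diagrams inside the faces, which we do by divide and conquer, following~\cite{ps,egs}. We use two subdivisions.
\begin{itemize}
\item $\M(P)$ is obtained from $\D(P)$ by cutting each face $F$ with the Voronoi diagram of $P_F$.
\item $\N(P,Q)$ is obtained from $\C(P)$ by cutting each face $G$ with the Voronoi diagram of $Q_G$, and each edge at its $Q$-switches.
\end{itemize}
The subdivision $\N(P,P)$ refines $\M(P)$. Moreover, $\N(P,Q)$ is the overlay of $\M(Q)$ and $\C(P)$, up to vertices that merely subdivide an edge. This is because each face of $\C(P)$ lies in a face of $\D(Q)$, and the two faces are seen by the same viewpoints of $Q$.

\begin{lemma}\label{lem:size}
Let $m\ge2$, and split $P$ into sets $P_1$ and $P_2$ of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Then $\M(P)$, $\N(P,P)$, $\N(P,P_1)$, and $\N(P,P_2)$ all have size $O(m^2n^2\alpha(m))$.
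\end{lemma}

\begin{proof}
Let $\phi(\cdot)$ denote the number of faces. A face $G$ of $\C(P)$ is convex, so each Voronoi cell contributes at most one face inside $G$. If $q\in P_i$ contributes a face to $\N(P,P)$ inside $G$, then it also contributes one to $\N(P,P_i)$. A face $G$ that nobody sees is a face of all three subdivisions. Hence
\begin{equation}\label{eq:split}
\phi(\M(P))\le\phi(\N(P,P))\le\phi(\N(P,P_1))+\phi(\N(P,P_2)).
\end{equation}

By Lemma~\ref{lem:switch}, the $P_i$-switches cut the edges of $\C(P)$ into $O(m^2n^2\alpha(m))$ segments. No Voronoi edge of $\N(P,P_i)$ ends in the interior of one of these segments. So $\N(P,P_i)$ arises from $\M(P_i)$ by subdividing edges and inserting some of the segments as new edges. Inserting an edge in a plane graph creates at most one face. Therefore
\begin{equation}\label{eq:insert}
\phi(\N(P,P_i))\le\phi(\M(P_i))+O(m^2n^2\alpha(m)).
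\end{equation}

Let $\Phi(m)$ be the maximum of $\phi(\M(P))$ over sets of $m$ viewpoints. Lemma~\ref{lem:one} gives $\Phi(1)=O(n^2)$, and~\eqref{eq:split} and~\eqref{eq:insert} give
\[
\Phi(m)\le\Phi(\lceil m/2\rceil)+\Phi(\lfloor m/2\rfloor)+O(m^2n^2\alpha(m)).
\]
Thus $\Phi(m)=O(m^2n^2\alpha(m))$. By~\eqref{eq:split} and~\eqref{eq:insert} again, all four subdivisions have $O(m^2n^2\alpha(m))$ faces.

A vertex of $\N(P,Q)$ is a vertex of $\C(P)$, a $Q$-switch, or a Voronoi vertex inside a face $G$ of $\C(P)$. If $k$ cells meet $G$, then inside $G$ the diagram agrees with that of the $k$ corresponding sites, so it has $O(k)$ vertices there. The vertices thus obey the same bound as the faces, and by planarity so do the edges.
\end{proof}

The owner is constant on every open edge and face of $\N(P,P)$. So $\N(P,P)$ refines the Voronoi visibility map, and we have proved the following.

\begin{theorem}\label{thm:upper}
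For any $m$ viewpoints on or above a terrain $\T$ with $n$ vertices, $\vorvis(\T,P)$ has complexity $O(m^2n^2\alpha(m))$.
\end{theorem}

Together with Proposition~\ref{prop:lower}, this gives our main result.

\begin{theorem}\label{thm:main}
For $2\le m\le n$, the Voronoi visibility map of a 2.5D terrain with $n$ vertices and $m$ viewpoints placed on vertices has maximum complexity $\Theta(m^2n^2\alpha(m))$.
\end{theorem}

\section{Algorithms to Construct the Visibility Structures}\label{sec:alg}

We work in the real RAM model, and report the two-dimensional regions of each map together with their boundaries. We use four known deterministic algorithms.
\begin{enumerate}
\item[(A)] The arrangement of $k$ lines can be built in $O(k^2)$ time~\cite{eos}.
\item[(B)] Two connected planar subdivisions can be overlaid in time linear in the sizes of the input and the output~\cite{fh}.
\item[(C)] A simple polygon can be triangulated in linear time~\cite{chazelle91}.
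\item[(D)] Two convex polytopes in $\mathbb{R}^3$ can be intersected in linear time~\cite{chazelle92}.
\end{enumerate}
Algorithm (B) is also used in~\cite{hurtado}, where the viewsheds are added one at a time. We merge them in a balanced way instead.

\subsection{Computing the (Colored) Visibility Map}

The base case uses an arrangement in the image plane, in the spirit of McKenna's hidden surface algorithm~\cite{mckenna}.

\begin{lemma}\label{lem:base}
The subdivision $\D_p$ can be constructed in $O(n^2)$ time.
\end{lemma}

\begin{proof}
We find the pieces by sorting the lines through $\underline p$ and walking along each of them in the triangulation. We then treat each of the four quadrants bounded by the lines of slope $\pm1$ separately, with the notation of Lemma~\ref{lem:one}.

Within a quadrant, the line $w=g_j(u)$ depends only on the edge $e_j$, and not on the wedge. By (A), we build the arrangement of these $O(n)$ lines and of the $O(n)$ vertical lines that bound the wedges. Each wedge becomes a vertical slab.

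In each slab, label every vertex, edge, and face with the least $j$ such that $g_j$ passes strictly above it, or with $\infty$ if there is none. The labels can be computed from top to bottom. On passing below a line, the label becomes the minimum of the old label and the least index that this line has in the slab, if any.

By~\eqref{eq:visible}, the visible part of $e_j$ is the interval of $g_j$ on which the label exceeds $j$. For edges that share a line these intervals are nested, so one scan of the line from both ends finds them all.

If the plane of $\sigma_i$ contains $p$, then $\V(p)\cap\sigma_i$ is determined by the visible part of $e_i$. Otherwise it consists of the visible parts of $e_i$ and $e_{i+1}$, together with the points whose image has label $i+1$. The time per slab is $O(n)$ plus the size of the arrangement in the slab. This sums to $O(n^2)$.
\end{proof}

To construct $\D(P)$, split $P$ into halves $P_1$ and $P_2$, construct $\D(P_1)$ and $\D(P_2)$ recursively, and overlay them by (B). The overlay takes $O(m^2n^2)$ time.

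Each face stores a bit telling whether some viewpoint sees it. Each edge stores the list of viewpoints that see exactly one of its two incident faces. A viewpoint $p$ is listed only on edges that lie in edges of $\D_p$, and by Lemma~\ref{lem:pair} there are $O(mn^2)$ of these. So the lists have total length $O(m^2n^2)$, and they can be maintained within the cost of the overlay.

The running time satisfies $T(1)=O(n^2)$ and
\[
T(m)=T(\lceil m/2\rceil)+T(\lfloor m/2\rfloor)+O(m^2n^2),
\]
so it is $O(m^2n^2)$. We obtain $\vis(\T,P)$ by merging adjacent faces with equal bits, and $\colvis(\T,P)$ by merging faces across edges with empty lists. The viewpoints that see each region are represented by the lists and by one explicit set for a starting region.

\begin{theorem}
The maps $\vis(\T,P)$ and $\colvis(\T,P)$ can be constructed in $O(m^2n^2)$ time.
\end{theorem}

This is optimal in the worst case, since both maps can have size $\Omega(m^2n^2)$~\cite{hurtado}.

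\subsection{Computing the Voronoi Visibility Map}

We extend the recursion so that it also returns $\M(P)$, with each face labeled by its owner. For one viewpoint, $\M(\{p\})=\D_p$. The subdivision $\M(P)$ is connected: each component of the edge graph of a power diagram is unbounded, so the Voronoi edges inside a face are connected to its boundary.

Given $\D(P)$, $\M(P_1)$, and $\M(P_2)$, we proceed as follows.
\begin{enumerate}
\item Construct $\C(P)$ by triangulating the faces of $\D(P)$ with (C), and deleting the unnecessary diagonals in one pass.
\item For $i=1,2$, overlay $\C(P)$ with $\M(P_i)$ using (B). For every face $G$ of $\C(P)$, this gives the Voronoi diagram of $(P_i)_G$ inside $G$.
\item For each face $G$, combine the two diagrams. If one of the two sets of viewpoints is empty, keep the other diagram. Otherwise, the diagrams describe the convex polytopes
\[
\Bigl\{(X,\zeta):\ X\in\overline G,\ \ \zeta_0\le\zeta\le\min_{q\in(P_i)_G}f_q(X)\Bigr\},\qquad i=1,2,
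\]
where $\zeta_0$ is smaller than all the function values involved. Intersect them by (D). The upper boundary of the intersection projects to the Voronoi diagram of $P_G$ inside $G$.
\item Glue the diagrams together by merging the sorted lists of vertices along each edge of $\C(P)$. Erase the parts of diagonals that have the same owner on both sides, and the vertices that become redundant. The result is $\M(P)$.
\end{enumerate}

Each step takes time linear in the sizes of the subdivisions in Lemma~\ref{lem:size}. The running time therefore satisfies
\[
T(m)=T(\lceil m/2\rceil)+T(\lfloor m/2\rfloor)+O(m^2n^2\alpha(m)).
\]
At the end, we merge adjacent faces with the same owner.

\begin{theorem}
The map $\vorvis(\T,P)$ can be constructed in $O(m^2n^2\alpha(m))$ time. For $2\le m\le n$ this is optimal in the worst case.
\end{theorem}

\section{Viewpoints with Limited Sight}\label{sec:limited}

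Suppose now that each viewpoint $p$ has a range $r_p\in(0,\infty]$, and sees only those points of $\V(p)$ that are within distance $r_p$ of it.

\begin{theorem}
For $2\le m\le n$ and arbitrary ranges, the maximum complexity of the Voronoi visibility map is $\Theta(m^2n^2\alpha(m))$.
\end{theorem}

\begin{proof}
For the lower bound, take all ranges larger than the diameter of the terrain in Proposition~\ref{prop:lower}.

For the upper bound, draw in each triangle its intersection with the sphere of radius $r_p$ around $p$, for every $p$. Overlay these $O(mn)$ circles with $\D(P)$. On each open face and edge of the overlay, the set of viewpoints that see it is constant. We cut it with the Voronoi diagram of this set, and count the vertices that are not vertices of $\D(P)$.

Each circle meets the other circles in its triangle, and the bisectors, in $O(m^2)$ isolated points. Each of the $O(mn^2)$ edges of the subdivisions $\D_q$ meets each sphere at most twice. So the circles carry $O(m^3n+m^2n^2)$ vertices and arcs.

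A Voronoi vertex inside a face is determined by three viewpoints and a triangle of $\T$, so there are $O(m^3n)$ of these. All remaining vertices are switches on edges of the subdivisions $\D_q$. The proof of Lemma~\ref{lem:switch} applies to them, because clipping the intervals of a viewpoint to a ball does not increase their number.

Since $m\le n$, there are $O(m^2n^2\alpha(m))$ vertices in total. The straight edges form a simple planar graph on these vertices, so they obey the same bound.
\end{proof}

\section{Final Remarks}

For viewpoints on vertices, the maximum size and the worst-case construction time of all three maps on 2.5D terrains are now known up to constant factors. Two questions remain.

First, if $m>n$ viewpoints may stand anywhere on the surface, our bounds are $\Omega(m^2n^2\alpha(n))$ and $O(m^2n^2\alpha(m))$. They match whenever $\alpha(m)=O(\alpha(n))$, for example when $m\le2^n$, but we have not determined the order for arbitrarily large $m$. The construction needs one shutter for each segment of the Wiernik--Sharir configuration, and it is not clear whether this can be avoided.

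Second, our algorithms are not output-sensitive. When the colored visibility map is small, those of~\cite{hurtado} can be faster. The problem raised there of constructing the maps without first computing the individual viewsheds is not resolved by our work.

\begin{thebibliography}{99}

\bibitem{aurenhammer}
F.~Aurenhammer. Power diagrams: properties, algorithms and applications. \emph{SIAM J. Comput.}, 16:78--96, 1987.

\bibitem{deberg}
M.~de Berg. Generalized hidden surface removal. \emph{Comput. Geom.}, 5:249--276, 1996.

\bibitem{chazelle91}
B.~Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem{chazelle92}
B.~Chazelle. An optimal algorithm for intersecting three-dimensional convex polyhedra. \emph{SIAM J. Comput.}, 21:671--696, 1992.

\bibitem{egs}
H.~Edelsbrunner, L.~J. Guibas, and M.~Sharir. The upper envelope of piecewise linear functions: algorithms and applications. \emph{Discrete Comput. Geom.}, 4:311--336, 1989.

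\bibitem{eos}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel. Constructing arrangements of lines and hyperplanes with applications. \emph{SIAM J. Comput.}, 15:341--363, 1986.

\bibitem{fh}
U.~Finke and K.~H. Hinrichs. Overlaying simply connected planar subdivisions in linear time. In \emph{Proc. 11th Symposium on Computational Geometry}, pages 119--126, 1995.

\bibitem{hs}
S.~Hart and M.~Sharir. Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes. \emph{Combinatorica}, 6:151--177, 1986.

\bibitem{hm}
S.~Hertel and K.~Mehlhorn. Fast triangulation of simple polygons. In \emph{Foundations of Computation Theory}, LNCS 158, pages 207--218, 1983.

\bibitem{hurtado}
F.~Hurtado, M.~L\"offler, I.~Matos, V.~Sacrist\'an, M.~Saumell, R.~I. Silveira, and F.~Staals. Terrain visibility with multiple viewpoints. \emph{Int. J. Comput. Geom. Appl.}, 24(4):275--306, 2014. arXiv:1309.4323.

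\bibitem{kos}
M.~J. Katz, M.~H. Overmars, and M.~Sharir. Efficient hidden surface removal for objects with small union size. \emph{Comput. Geom.}, 2:223--234, 1992.

\bibitem{ks}
V.~Keikha and M.~Saumell. On Voronoi visibility maps of 1.5D terrains with multiple viewpoints. arXiv:2301.05049, 2023.

\bibitem{mckenna}
M.~McKenna. Worst-case optimal hidden-surface removal. \emph{ACM Trans. Graph.}, 6:19--28, 1987.

\bibitem{ps}
J.~Pach and M.~Sharir. The upper envelope of piecewise linear functions and the boundary of a region enclosed by convex plates: combinatorial analysis. \emph{Discrete Comput. Geom.}, 4:291--309, 1989.

\bibitem{ws}
A.~Wiernik and M.~Sharir. Planar realizations of nonlinear Davenport--Schinzel sequences by segments. \emph{Discrete Comput. Geom.}, 3:15--47, 1988.

\end{thebibliography}

\end{document}
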